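\documentclass[10pt]{amsart}
\usepackage{amssymb, amsfonts, amsmath, amsthm, amscd}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Ex}{\mathrm{Ex}^{\infty}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Chains determine homotopy types over a field]{A short proof that the
simplicial coalgebra of chains determines homotopy types over a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rivera, Wierstra, and Zeinalian that
the simplicial cocommutative coalgebra of chains over a field $\F$, taken up to
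$\Omega$-quasi-isomorphism, is a complete invariant of reduced Kan complexes up
to $\pi_1$-$\F$-equivalence. The cobar construction of the chains is graded by
the fundamental group, so its homology is free over the group algebra. As a
result, a single spectral sequence compares it with the homology of the
universal cover. The theorem follows by combining this comparison with a retract
argument of Goerss. The proof uses no loop spaces, model structures, or
localizations, and it does not depend on any version of Adams' cobar theorem.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in algebraic topology is to decide how much of a space is
remembered by its chains. Quillen \cite{Q69} and Sullivan \cite{S77} solved the
rational problem for simply connected spaces. Over any field, Goerss \cite{G95}
showed that the simplicial coalgebra of chains, up to quasi-isomorphism,
remembers a space up to homology equivalence. A homology equivalence may change
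the fundamental group, and Rivera, Wierstra, and Zeinalian \cite{RWZ22} found
that this loss disappears when equivalences of coalgebras are tested by the
cobar construction. In this article we give a simpler proof of their result.

\medskip
\noindent\textbf{Main Theorem} (\cite{RWZ22})\textbf{.}
\textit{Let $\F$ be a field and let $X$ and $Y$ be reduced Kan complexes. The
following are equivalent.
\begin{itemize}
\item[(i)] There is a zig-zag of $\pi_1$-$\F$-equivalences of reduced Kan
complexes from $X$ to $Y$.
\item[(ii)] There is a zig-zag of $\Omega$-quasi-isomorphisms of connected
simplicial cocommutative $\F$-coalgebras from $\F X$ to $\F Y$.
\end{itemize}}
\medskip

The terms have the following meaning. A simplicial set $X$ is \textit{reduced}
when $X_0$ is a point. A map of reduced simplicial sets is a
\textit{$\pi_1$-$\F$-equivalence} when it is bijective on fundamental groups and
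its lift to universal covers is bijective on $\F$-homology. We write $\F X$ for
the simplicial vector space with basis $X$ and coproduct
$\sigma\mapsto\sigma\otimes\sigma$. A simplicial coalgebra $C$ is
\textit{connected} when $C_0\cong\F$. A map $f$ of connected simplicial
coalgebras is an \textit{$\Omega$-quasi-isomorphism} when $\Omega N_*(f)$ is a
quasi-isomorphism, where $N_*$ denotes normalized chains and $\Omega$ the cobar
construction.

Our proof has two ingredients.

\smallskip
1) Over an algebraically closed field, the span of the group-like elements of a
cocommutative coalgebra is a natural retract. Hence any zig-zag as in (ii) can
be replaced by one that is induced by maps of simplicial sets
(Proposition \ref{points}).

2) Each generator of $\Omega N_*(\F X)$ can be given a weight in $\pi_1(X)$,
namely the edge from the first to the last vertex of the corresponding simplex.
The differential preserves weights, and this forces the homology to be a free
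$\F[\pi_1(X)]$-module. A spectral sequence then shows that a map is a
$\pi_1$-$\F$-equivalence exactly when it induces an $\Omega$-quasi-isomorphism
(Proposition \ref{maps}).
\smallskip

The original proof in \cite{RWZ22} constructs a fundamental bialgebra and a
universal cover for every connected simplicial cocommutative coalgebra, by means
of a theory of simplicial twisted tensor products. It returns to spaces through
Goerss' model structure, Bousfield localization, and the Borel construction.
Raptis and Rivera \cite{RR22} later obtained a stronger result: they construct
model structures, using among other things a derived localization of the cobar
construction, for which the chains over an algebraically closed field are
homotopically full and faithful. Ingredient 1) is not new. The retract argument
is due to Goerss \cite{G95}, and Raptis and Rivera carried his method over to
$\Omega$-quasi-isomorphisms. We apply it directly to the given zig-zag, so that
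no homotopy theory of coalgebras is needed.

The main simplification is ingredient 2). The statement it leads to is known
\cite{RWZ18, RWZ19, RWZ22, RR22}, but the proofs in these papers rest on the
identification of the cobar construction with the chains on the loop space. This
is Adams' theorem \cite{A56} in the simply connected case and a theorem of
Rivera and Zeinalian \cite{RZ18} in general. The general case has been proved
with the homotopy coherent nerve \cite{RZ18, R22}, with a combinatorial path
fibration \cite{RS19}, with derived localization \cite{CHL18}, and, closest in
spirit to this article, by reduction to Adams' theorem on the universal cover
\cite{RW25}. We bypass this identification altogether. We do borrow Adams' idea
of applying the comparison theorem for spectral sequences to an acyclic twisted
tensor product. As noted in \cite{RZ18}, that step is where Adams needs simple
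connectivity. Our observation is that the weights put the $E^2$-term in the
required product form for every fundamental group.

Beyond elementary facts about simplicial sets and homological algebra, we quote
three textbook results: the comparison theorem, the local finiteness of
coalgebras, and the properties of Kan's functor $\Ex$.

Section 2 fixes notation and recalls the twisted tensor product and the
comparison theorem. Sections 3 and 4 establish ingredients 1) and 2),
respectively. Section 5 deduces the Main Theorem.

\section{Algebraic Preliminaries}

Coalgebras are coassociative and counital, and differentials have degree $-1$. A
connected simplicial coalgebra has a unique coaugmentation, which every map
preserves. For a simplex $\sigma$ we write $\sigma_{i\ldots j}$ for the face
spanned by the vertices $i,i+1,\dots,j$, and $\sigma_{i,j}$ for the edge from
vertex $i$ to vertex $j$.

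\subsection{The cobar construction}
Let $(N,\partial,\Delta)$ be a connected dg coalgebra over $\F$. Its cobar
construction $\Omega N$ is the tensor algebra on the desuspension of $N_{>0}$.
We write $\{c\}$ for the generator of degree $|c|-1$ given by $c$, and put
$\{c\}=0$ for $c\in N_0$. The differential is the derivation with
$D\{c\}=-\{\partial c\}+\sum(-1)^{|c'|}\{c'\}\{c''\}$, where
$\Delta c=\sum c'\otimes c''$.

The normalized chains $N_*(C)$ of a connected simplicial coalgebra form a
connected dg coalgebra under the Alexander--Whitney coproduct. Both $N_*$ and
$\Omega$ commute with extension of scalars. Hence, for any field extension
$\F\subseteq\K$,
\begin{equation}\label{basechange}
f\text{ is an $\Omega$-quasi-isomorphism over }\F
\iff f\otimes_{\F}\K\text{ is one over }\K.
\end{equation}

For a reduced simplicial set $X$ with vertex $*$, we abbreviate
\[
N_*(X)=N_*(\F X),\qquad A(X)=\Omega N_*(X).
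\]
Thus $A(X)$ is the free algebra on the elements $\{\sigma\}$, for $\sigma$
non-degenerate of positive dimension, while $\{\sigma\}=0$ for degenerate
$\sigma$. For $\sigma\in X_n$ we have
\begin{equation}\label{cobar}
D\{\sigma\}=-\{\partial\sigma\}
+\sum_{i=1}^{n-1}(-1)^i\{\sigma_{0\ldots i}\}\{\sigma_{i\ldots n}\}.
\end{equation}

\subsection{The acyclic twisted tensor product}
Following \cite{A56, B59}, let $T(X)=N_*(X)\otimes A(X)$, with differential
given for $\sigma\in X_p$ by
\begin{equation}\label{twisted}
d(\sigma\otimes a)=\partial\sigma\otimes a+(-1)^p\sigma\otimes Da
-\sum_{i=0}^{p-1}(-1)^i\sigma_{0\ldots i}\otimes\{\sigma_{i\ldots p}\}a.
\end{equation}

\begin{lemma}\label{acyclic}
$T(X)$ is a chain complex whose homology is $\F$, spanned by the class of
$*\otimes1$.
\end{lemma}

\begin{proof}
Let $I\subset A=A(X)$ be the ideal generated by the elements $\{\sigma\}$.
Identify $N_0(X)\otimes A$ with $A$. Since $A$ is a tensor algebra,
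$\sigma\otimes a\mapsto\{\sigma\}a$ is a bijection $N_{>0}(X)\otimes A\to I$ of
degree $-1$. By \eqref{cobar} and the Leibniz rule, these identifications turn
\eqref{twisted} into
\[
d(b,a)=(-Db,\;Da-b),\qquad b\in I,\ a\in A.
\]
So $T(X)$ is the mapping cone of the inclusion $I\subset A$, and its homology is
$A/I=\F$.
\end{proof}

\subsection{Comparison of spectral sequences}
We use the following case of the comparison theorem of Moore and Zeeman; see
\cite{Z57} or \cite[Theorem XI.11.1]{ML63}.

\begin{theorem}\label{zeeman}
Let $\varphi:E\to E'$ be a map of first quadrant homological spectral sequences
of $\F$-vector spaces which is an isomorphism on $E^\infty$. Suppose that on
$E^2$ it has the form
\[
u_p\otimes v_q:U_p\otimes V_q\to U'_p\otimes V'_q,
\]
where $u:U\to U'$ and $v:V\to V'$ are maps of graded vector spaces, each equal
to the identity of $\F$ in degree $0$. Then $u$ is an isomorphism if and only if
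$v$ is.
\end{theorem}

\section{Simplicial coalgebras and their points}

In this section $\K$ is an algebraically closed field. The set of
\textit{points}, or group-like elements, of a $\K$-coalgebra $C$ is
\[
\Pt(C)=\{x\in C:\Delta x=x\otimes x,\ \epsilon(x)=1\}.
\]
Comparing coefficients shows that $\Pt(\K S)=S$ for every set $S$. The next
lemma is classical, see \cite{Sw69, G95}, and we include its proof.

\begin{lemma}\label{retract}
For cocommutative $\K$-coalgebras $C$, the canonical map $i:\K\Pt(C)\to C$ has a
left inverse $r:C\to\K\Pt(C)$ which is a coalgebra map and is natural in $C$.
\end{lemma}

\begin{proof}
First let $C$ be finite dimensional. The commutative algebra $C^*$ is then a
finite product of local algebras with residue field $\K$. The points of $C$ are
the algebra maps $C^*\to\K$, one for each factor. Hence the transpose
$i^*:C^*\to\K^{\Pt(C)}$ restricts to an isomorphism on the subalgebra spanned by
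the idempotents of $C^*$. The inverse of this isomorphism is an algebra map
$\K^{\Pt(C)}\to C^*$ and a section of $i^*$. It is natural because algebra maps
preserve idempotents. Let $r$ be its transpose.

Every coalgebra over a field is the directed union of its finite dimensional
subcoalgebras \cite[Theorem 2.2.1]{Sw69}. By naturality, the maps $r$ of these
subcoalgebras are compatible, and together they define a left inverse of $i$.
It is natural because a coalgebra map takes finite dimensional subcoalgebras to
finite dimensional subcoalgebras.
\end{proof}

Applied in each degree, $\Pt$ takes connected simplicial coalgebras to reduced
simplicial sets, and $\Pt(\K X)=X$.

\begin{proposition}\label{points}
If $f:C\to C'$ is an $\Omega$-quasi-isomorphism of connected simplicial
cocommutative $\K$-coalgebras, then so is $\K\Pt(f):\K\Pt(C)\to\K\Pt(C')$.
\end{proposition}

\begin{proof}
Being natural, $i$ and $r$ commute with faces, with degeneracies, and with $f$.
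We obtain a commutative diagram of connected simplicial coalgebras
\[
\begin{CD}
\K\Pt(C) @>{i}>> C @>{r}>> \K\Pt(C)\\
@V{\K\Pt(f)}VV @VV{f}V @VV{\K\Pt(f)}V\\
\K\Pt(C') @>{i}>> C' @>{r}>> \K\Pt(C')
\end{CD}
\]
whose rows compose to identities. Apply $H_*\Omega N_*$ and use that a retract
of an isomorphism is an isomorphism.
\end{proof}

\section{The cobar construction and the universal cover}

The simplicial sets $\Pt(C)$ need not be Kan complexes. We therefore work with a
weaker condition, which is preserved along $\Omega$-quasi-isomorphisms.

\subsection{The fundamental monoid}

\begin{definition}
The \textit{fundamental monoid} $M(X)$ of a reduced simplicial set $X$ has
generators $[x]$ for $x\in X_1$, and relations $[s_0*]=1$ and
$[\sigma_{0,1}][\sigma_{1,2}]=[\sigma_{0,2}]$ for $\sigma\in X_2$.
\end{definition}

The same generators and relations present the group $\pi_1(X)$. Hence
$M(X)=\pi_1(X)$ whenever $M(X)$ is a group. This is the case if $X$ is a Kan
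complex, since filling a $2$-dimensional horn gives each generator a right
inverse.

\begin{lemma}\label{weights}
Let $X$ be a reduced simplicial set.
\begin{itemize}
\item[(a)] There is a natural isomorphism of algebras $H_0(A(X))\cong\F[M(X)]$.
In particular, if $f:X\to Y$ is a map of reduced simplicial sets and $\F f$ is
an $\Omega$-quasi-isomorphism, then $M(f)$ is an isomorphism.
\item[(b)] There is a natural subcomplex $A^1(X)\subseteq A(X)$ with
$H_0(A^1(X))=\F\cdot1$ such that, whenever $M(X)$ is a group $\pi$,
multiplication is an isomorphism of left $\F[\pi]$-modules
\[
\F[\pi]\otimes H_*(A^1(X))\xrightarrow{\ \cong\ }H_*(A(X)).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We make the usual change of generators, as in \cite{RZ18, RWZ22}. Put
$\gen{\sigma}=1+\{\sigma\}$ if $\sigma$ is an edge, and
$\gen{\sigma}=\{\sigma\}$ if $\sigma$ has higher dimension. Then $A=A(X)$ is
freely generated by the $\gen{\sigma}$ with $\sigma$ non-degenerate, and
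\eqref{cobar} becomes
\begin{equation}\label{newcobar}
D\gen{\sigma}=\sum_{i=1}^{n-1}(-1)^i
\big(\gen{\sigma_{0\ldots i}}\gen{\sigma_{i\ldots n}}-\gen{d_i\sigma}\big),
\qquad\sigma\in X_n,\ n\geq1.
\end{equation}
Indeed, the terms of $-\{\partial\sigma\}$ involving $d_0\sigma$ and $d_n\sigma$
are absorbed by the products with $i=1$ and $i=n-1$, and for $n=2$ the constant
terms cancel.

(a) By \eqref{newcobar}, $H_0(A)$ is the algebra generated by the $\gen{x}$,
$x\in X_1$, subject to $\gen{s_0*}=1$ and
$\gen{\sigma_{0,1}}\gen{\sigma_{1,2}}=\gen{\sigma_{0,2}}$ for $\sigma\in X_2$.
This is $\F[M(X)]$. The second assertion follows because $\F[M(f)]$ is bijective
only if $M(f)$ is.

(b) For a non-degenerate $\sigma\in X_n$, give the generator $\gen{\sigma}$ the
\textit{weight} $[\sigma_{0,n}]\in M(X)$. Give a monomial the ordered product of
the weights of its factors, and let $A^g$ be the span of the monomials of weight
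$g$. Then
\[
A=\bigoplus_{g\in M(X)}A^g,\qquad A^gA^h\subseteq A^{gh}.
\]
For degenerate $\sigma$ the element $\gen{\sigma}$ is either $0$ or
$\gen{s_0*}=1$, so it also has weight $[\sigma_{0,n}]$. In particular the
decomposition is natural in $X$.

Every term on the right of \eqref{newcobar} has weight $[\sigma_{0,n}]$, because
$[\sigma_{0,i}][\sigma_{i,n}]=[\sigma_{0,n}]$ and an inner face keeps the first
and last vertices. Thus each $A^g$ is a subcomplex, and $H_0(A^g)=\F\cdot g$
under the isomorphism in (a). If $M(X)$ is a group, left multiplication by
$g\in H_0(A)$ is a bijection $H_*(A^1)\to H_*(A^g)$, with inverse multiplication
by $g^{-1}$. Summing over $g$ proves (b).
\end{proof}

\subsection{The universal cover}
Suppose that $M(X)$ is a group $\pi$. We identify the vertices of the universal
cover $\widetilde X$ with $\pi$, so that the lift of an edge $x$ which ends at
$g$ starts at $[x]g$. A simplex of $\widetilde X$ is determined by its image in
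$X$ and its last vertex. Thus $\widetilde X_p=X_p\times\pi$ and
$N_*(\widetilde X)=N_*(X)\otimes\F[\pi]$, with boundary
\begin{equation}\label{cover}
\partial(\sigma\otimes g)=\sum_{i=0}^{p-1}(-1)^id_i\sigma\otimes g
+(-1)^pd_p\sigma\otimes[\sigma_{p-1,p}]g,\qquad\sigma\in X_p,\ p\geq1.
\end{equation}
In these terms a map $f$ lifts to
$\widetilde f(\sigma,g)=(f\sigma,\pi_1(f)(g))$.

\begin{proposition}\label{maps}
Let $f:X\to Y$ be a map of reduced simplicial sets whose fundamental monoids are
groups. Then $\F f$ is an $\Omega$-quasi-isomorphism if and only if $f$ is a
$\pi_1$-$\F$-equivalence.
\end{proposition}

\begin{proof}
Filter $T(X)$ by the subcomplexes $N_{\leq p}(X)\otimes A(X)$. This gives a
first quadrant spectral sequence converging to $H_*(T(X))$. The only term of
\eqref{twisted} that preserves $p$ is $(-1)^p\sigma\otimes Da$, so
\[
E^1_{p,q}=N_p(X)\otimes H_q(A(X)).
\]
The terms that lower $p$ by exactly one are $\partial\sigma\otimes a$ and the
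summand with $i=p-1$. Since $1+\{\sigma_{p-1,p}\}$ represents
$[\sigma_{p-1,p}]\in H_0(A(X))$, we get
\[
d^1(\sigma\otimes h)=\sum_{i=0}^{p-1}(-1)^id_i\sigma\otimes h
+(-1)^pd_p\sigma\otimes[\sigma_{p-1,p}]h.
\]
By Lemma \ref{weights}(b) and \eqref{cover}, the complex $(E^1_{*,q},d^1)$ is
$N_*(\widetilde X)\otimes H_q(A^1(X))$ with differential
$\partial\otimes\mathrm{id}$. Therefore
\[
E^2_{p,q}=H_p(\widetilde X;\F)\otimes H_q(A^1(X)),
\]
naturally in $X$, and both factors are $\F$ in degree $0$. By
Lemma \ref{acyclic}, $E^\infty$ is $\F$, spanned by $*\otimes1$, so $f$ induces
an isomorphism on $E^\infty$. Theorem \ref{zeeman} now gives
\begin{equation}\label{iff}
H_*(\widetilde f;\F)\text{ is an isomorphism}
\iff H_*(A^1(f))\text{ is an isomorphism}.
\end{equation}

Each of the two conditions in the proposition implies that $\pi_1(f)$ is
bijective, the first by Lemma \ref{weights}(a) and the second by definition. So
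we may assume this. By Lemma \ref{weights}(b) we have
$H_*(A(f))=\F[\pi_1(f)]\otimes H_*(A^1(f))$, which is then an isomorphism
exactly when $H_*(A^1(f))$ is. The proposition follows from \eqref{iff}.
\end{proof}

\section{Main theorem}

Recall that every simplicial set $Z$ has a natural weak homotopy equivalence
$Z\to\Ex Z$ to a Kan complex, which is bijective on vertices; see \cite{K57} or
\cite[Section III.4]{GJ99}.

\begin{proof}[Proof of the Main Theorem]
The fundamental monoid of a reduced Kan complex is a group. Hence (i) implies
(ii), by Proposition \ref{maps} applied to each map of the zig-zag.

Conversely, suppose we are given $\Omega$-quasi-isomorphisms
\[
\F X=C^{(0)}\longrightarrow C^{(1)}\longleftarrow\cdots
\longleftarrow C^{(n)}=\F Y.
\]
Let $\K$ be an algebraic closure of $\F$, and put
$Z^{(j)}=\Pt(C^{(j)}\otimes_{\F}\K)$. This gives a zig-zag of reduced simplicial
sets
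\begin{equation}\label{zigzag}
X=Z^{(0)}\longrightarrow Z^{(1)}\longleftarrow\cdots\longleftarrow Z^{(n)}=Y.
\end{equation}
Let $f$ be any of its maps. By \eqref{basechange} and Proposition \ref{points},
$\K f$ is an $\Omega$-quasi-isomorphism. By \eqref{basechange} again, so is
$\F f$. Lemma \ref{weights}(a) then shows that every $M(Z^{(j)})$ is isomorphic
to $M(X)$, and is therefore a group. By Proposition \ref{maps}, all the maps in
\eqref{zigzag} are $\pi_1$-$\F$-equivalences.

Finally, a weak homotopy equivalence induces isomorphisms on fundamental groups
and on the homology of universal covers. By the naturality of $Z\to\Ex Z$,
\[
X\longrightarrow\Ex Z^{(0)}\longrightarrow\Ex Z^{(1)}\longleftarrow\cdots
\longleftarrow\Ex Z^{(n)}\longleftarrow Y
\]
is thus a zig-zag of $\pi_1$-$\F$-equivalences of reduced Kan complexes.
\end{proof}

\begin{thebibliography}{RWZ22}

\bibitem[A56]{A56} J.~F. Adams, \textit{On the cobar construction}, Proc. Nat.
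Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem[B59]{B59} E.~H. Brown, Jr., \textit{Twisted tensor products, I}, Ann.
of Math. \textbf{69} (1959), 223--246.

\bibitem[CHL18]{CHL18} J.~Chuang, J.~Holstein, and A.~Lazarev, \textit{Homotopy
theory of monoids and derived localization}, arXiv:1810.00373.

\bibitem[G95]{G95} P.~G. Goerss, \textit{Simplicial chains over a field and
$p$-local homotopy theory}, Math. Z. \textbf{220} (1995), 523--544.

\bibitem[GJ99]{GJ99} P.~G. Goerss and J.~F. Jardine, \textit{Simplicial homotopy
theory}, Birkh\"auser, 1999.

\bibitem[K57]{K57} D.~M. Kan, \textit{On c.s.s. complexes}, Amer. J. Math.
\textbf{79} (1957), 449--476.

\bibitem[ML63]{ML63} S.~Mac Lane, \textit{Homology}, Springer, 1963.

\bibitem[Q69]{Q69} D.~Quillen, \textit{Rational homotopy theory}, Ann. of Math.
\textbf{90} (1969), 205--295.

\bibitem[RR22]{RR22} G.~Raptis and M.~Rivera, \textit{The simplicial coalgebra
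of chains under three different notions of weak equivalence}, arXiv:2206.06335.

\bibitem[R22]{R22} M.~Rivera, \textit{Adams' cobar construction revisited}, Doc.
Math. \textbf{27} (2022); arXiv:1910.08455.

\bibitem[RS19]{RS19} M.~Rivera and S.~Saneblidze, \textit{A combinatorial model
for the path fibration}, J. Homotopy Relat. Struct. \textbf{14} (2019),
393--410.

\bibitem[RW25]{RW25} M.~Rivera and Y.~Wang, \textit{Comparing dg category models
for path spaces via $A_\infty$-functors}, arXiv:2510.01080.

\bibitem[RWZ18]{RWZ18} M.~Rivera, F.~Wierstra, and M.~Zeinalian, \textit{The
functor of singular chains detects weak homotopy equivalences},
arXiv:1808.10237.

\bibitem[RWZ19]{RWZ19} M.~Rivera, F.~Wierstra, and M.~Zeinalian,
\textit{Rational homotopy equivalences and singular chains}, arXiv:1906.03655.

\bibitem[RWZ22]{RWZ22} M.~Rivera, F.~Wierstra, and M.~Zeinalian, \textit{The
simplicial coalgebra of chains determines homotopy types rationally and one
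prime at a time}, Trans. Amer. Math. Soc. \textbf{375} (2022), 3267--3303;
arXiv:2006.05362.

\bibitem[RZ18]{RZ18} M.~Rivera and M.~Zeinalian, \textit{Cubical rigidification,
the cobar construction and the based loop space}, Algebr. Geom. Topol.
\textbf{18} (2018), 3789--3820.

\bibitem[S77]{S77} D.~Sullivan, \textit{Infinitesimal computations in topology},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem[Sw69]{Sw69} M.~E. Sweedler, \textit{Hopf algebras}, W.~A. Benjamin,
1969.

\bibitem[Z57]{Z57} E.~C. Zeeman, \textit{A proof of the comparison theorem for
spectral sequences}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 57--62.

\end{thebibliography}

\end{document}
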